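\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,indentfirst}
\usepackage[margin=28mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tS}{\tilde S}
\newcommand{\irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\no}[2]{\operatorname{N}_{#1}(#2)}
\newcommand{\ce}[2]{\operatorname{C}_{#1}(#2)}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\renewcommand{\phi}{\varphi}

\title{Sylow normalizers and cyclotomic constituents of the Sylow permutation character}
\author{Claude}
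\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $p$ be an odd prime and $P$ a Sylow $p$-subgroup of an arbitrary finite group $G$. We prove that, for each odd prime $r\ne p$ dividing $|\no GP|$, the character ${1_P}^G$ has a non-principal irreducible constituent of $p'$-degree with values in the $r$th cyclotomic field. We also determine exactly for which $p$ and $r$ this follows from $|\no GP|$ being even.
\end{abstract}

\section{Introduction}

Navarro and Tiep \cite{NT06,NT08} proved that a finite group of order divisible by a prime $p$ has a non-principal irreducible character of $p'$-degree with values in the cyclotomic field $\Q_p$. Grittini and Pellegrini \cite[Theorem~1]{GP} brought in a second prime $r$. If $P$ is a Sylow $p$-subgroup of $G$ and $2$ or $r$ divides $|\no GP|$, then $G$ has a non-principal irreducible character of $p'$-degree with values in $\Q_r$. This goes beyond the results of Navarro and Tiep when $p$ is odd and $r\neq p$.

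For $p$-solvable $G$, and odd $p\ne r$ not a Fermat prime, they found such a character among the constituents of ${1_P}^G$ \cite[Theorem~5]{GP}. They raised the possibility that no solvability assumption is needed. In this paper we settle that question.

The constituents of ${1_P}^G$ are closely tied to $\no GP$. For odd $p$, Navarro, Tiep and Vallejo \cite{NTV} showed that one of them is non-principal of $p'$-degree if and only if $\no GP>P$, but their criterion does not prescribe a field of values. Dolfi, Tiep and Zeng \cite{DTZ} have recently studied the $p$-rational constituents of degree divisible by $p$. The results of Navarro and Tiep have also been refined in another direction, to principal blocks, in \cite{GMV}.

Throughout, $p$ is an odd prime, $G$ is a finite group and $P$ is a Sylow $p$-subgroup of $G$. For a cyclotomic field $F$ we write
$$\X_F(G)=\{\chi\in\irr(G)\mid \chi\ne1_G,\ p\nmid\chi(1),\ \Q(\chi)\subseteq F,\ [\chi_P,1_P]\ne0\}.$$
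For odd divisors of $|\no GP|$, both extra hypotheses of \cite[Theorem~5]{GP} can be removed.

\begin{result}\label{A}
Let $r\neq p$ be an odd prime dividing $|\no GP|$. Then ${1_P}^G$ has a non-principal irreducible constituent of $p'$-degree with values in $\Q_r$.
\end{result}

The divisor $2$ behaves differently. The group $\SL(2,11)$ has a Sylow $11$-normalizer of even order, and yet $\X_\Q(\SL(2,11))$ is empty for $p=11$. So the suggested extension fails as it stands. Our second theorem gives its exact range.

\begin{result}\label{B}
Let $r\ne p$ be a prime. The following are equivalent.
\begin{itemize}
\item[(a)] $\X_{\Q_r}(G)\ne\emptyset$ for every finite group $G$ with $|\no GP|$ even.
\item[(b)] $p$ is not a Fermat prime, and either $3\mid p-1$, or $8\mid p-1$, or $r$ is odd and $r\mid p-1$.
\end{itemize}
When they hold, $\X_{\Q_r}(G)=\emptyset$ if and only if $G$ is solvable and $(|\no GP|,2r)=1$.
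\end{result}

In particular, an even Sylow normalizer always yields a rational member of $\X_\Q(G)$ precisely when $p$ is not a Fermat prime and $p\not\equiv5,11,23\pmod{24}$. Every exception disappears once we allow $p$th roots of unity.

\begin{result}\label{C}
If $|\no GP|$ is even, then $\X_{\Q_p}(G)\ne\emptyset$.
\end{result}

Along the way we obtain a version for ${1_P}^G$ of the theorem of Navarro and Tiep on rational characters of non-solvable groups \cite[Theorem~C]{NT06}.

\begin{result}\label{D}
Suppose that $G$ has a non-abelian composition factor which is neither of Lie type in characteristic $p$ nor $\SL(2,p-1)$ with $p$ a Fermat prime. Then $\X_\Q(G)\neq\emptyset$.
\end{result}

The proofs use the classification of finite simple groups and, for the sporadic groups, the Atlas \cite{Atlas}. They do not cover $p=2$, and we leave open whether Theorem~\ref{A} holds in that case.

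\section{Extensions and fields of values}

Our notation follows \cite{Is}. We put $\nu(G)=|\no GP|$. If $N\lhd G$, the Frattini argument gives $\nu(G)=\nu(G/N)\,|\no NP|$, and inflation gives $\X_F(G/N)\subseteq\X_F(G)$. The first lemma is essentially \cite[Proposition~6.4]{GP}.

\begin{lemma}\label{cong}
If $\psi$ is a $p$-rational character of a $p$-group $Q$, then $[\psi,1_Q]\equiv\psi(1)\pmod{p-1}$.
\end{lemma}

\begin{proof}
The character $\psi$ is rational. The field of a non-principal irreducible character of $Q$ contains $\Q_p$, so its Galois orbit has length divisible by $p-1$.
\end{proof}

\begin{lemma}\label{ext}
Let $N\lhd A$, and let $\phi\in\irr(N)$ be $A$-invariant and $F$-valued.
\begin{itemize}
\item[(a)] If $[\Xi_N,\phi]=\pm1$ for an $F$-valued generalized character $\Xi$ of $A$, then $\phi$ has an $F$-valued extension to $A$. If $\Xi$ is a character, its unique constituent over $\phi$ is such an extension.
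\item[(b)] If $N$ is perfect and $\phi$ is rational of odd degree, then $\phi$ has a rational extension to $A$.
\item[(c)] If $A/N$ is a $t$-group for an odd prime $t$, and $\phi$ is $t$-rational, then $\phi$ has a unique $t$-rational extension to $A$. It is $F$-valued.
\end{itemize}
\end{lemma}

\begin{proof}
Part (b) follows from \cite[Theorem~2.3]{NT08} and part (c) from \cite[Theorem~6.30]{Is}. The second assertion of (a) is clear.

For the first, let $\Xi_1$ and $\Xi_2$ be the positive and negative parts of $\Xi$, which are $F$-valued. Let $\mathcal P$ be a projective representation of $A$ associated with $\phi$. The part of $\Xi_i$ over $\phi$ is afforded by $\mathcal P\otimes\mathcal R_i$, where $\mathcal R_i$ is a projective representation of $A/N$ (possibly zero) with the inverse factor set. We may assume that $\deg\mathcal R_1-\deg\mathcal R_2=1$. Then $(\det\mathcal R_1/\det\mathcal R_2)\,\mathcal P$ is an ordinary representation extending $\phi$. Its character is unchanged if $\mathcal P$ is rescaled or replaced by a similar representation. So it depends only on $\phi$ and $\Xi$, and is $F$-valued.
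\end{proof}

The next lemma is well known; compare \cite[Proposition~6.1]{GP}.

\begin{lemma}\label{fpf}
Let $K\le M$ be normal in $G$, with $M/K$ an abelian $p'$-group and $\ce{M/K}P=1$. If $\theta\in\irr(K)$ is $G$-invariant, there is a unique $P$-invariant $\phi\in\irr(M\mid\theta)$. In particular, $\Q(\phi)\subseteq\Q(\theta)$.
\end{lemma}

\begin{proof}
The group $\irr(M/K)$ acts transitively on $\irr(M\mid\theta)$ by multiplication. Apply Glauberman's lemma \cite[13.8 and 13.9]{Is}.
\end{proof}

\section{Non-abelian sections}

A \emph{pair} $(S,Q)$ consists of a non-abelian simple group $S$ and a $p$-subgroup $Q\le\Aut(S)$ containing a Sylow $p$-subgroup of $S$. Every $\psi\in\X_F(SQ)$ restricts to a non-principal irreducible character of $S$. We call the pair \emph{$F$-good} if some such $\psi$ has an $F$-valued extension to the inertia group of $\psi_S$ in $\Aut(S)$. Lemmas~\ref{cong} and \ref{ext}(b) give the following criterion.

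\begin{lemma}\label{odd}
If $S$ has a non-principal $Q$-invariant rational irreducible character of degree prime to $2p$, then $(S,Q)$ is $\Q$-good.
\end{lemma}

Let $N=S_1\times\dots\times S_k\lhd G$, with the $S_i$ non-abelian simple, and let $Q_i\le\Aut(S_i)$ be induced by $\no P{S_i}$. We call the $(S_i,Q_i)$ the pairs of $N$. The \emph{pairs of $G$} are the pairs of its non-abelian chief factors.

\begin{lemma}\label{tensor}
With this notation:
\begin{itemize}
\item[(a)] a prime $t\ne p$ divides $|\no NP|$ if and only if it divides some $|\no{S_i}{Q_i}|$;
\item[(b)] if $(S_1,Q_1)$ is $F$-good, then $\X_F(G)\ne\emptyset$;
\item[(c)] if $\X_F(S_1Q_1)\ne\emptyset$, then $\X_F(NP)\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $U_i=P\cap S_i$ and $T_i=\no{S_i}{U_i}/U_i$. Then $\no NP/(P\cap N)$ is the group of fixed points of $P$ on $\prod T_i$. It is isomorphic to the product of the groups $\ce{T_i}{Q_i}=\no{S_i}{Q_i}/U_i$, one for each $P$-orbit of factors. This proves (a).

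For (b), let $\psi$ be as in the definition, with extension $\hat\psi$, and put $\phi=\psi_{S_1}$. Let $\theta\in\irr(N)$ have component $\phi^x$ on $S_1^x$ for $x\in P$, and principal components elsewhere. Its inertia group $I$ contains $P$ and permutes the factors $S_1^x$. So $I=I_1P$, where $I_1=\no I{S_1}$.

Pull $\hat\psi$ back along $I_1\to\Aut(S_1)$ and let $\eta$ be the character of $I$ obtained by tensor induction. Then $\eta_N=\theta$. The values of $\eta$ are products of values of $\hat\psi$, so they lie in $F$. Choose the coset representatives of $I_1$ in $P$. If $v\neq0$ is a $Q_1$-fixed vector for $\hat\psi$, then $v\otimes\dots\otimes v$ is fixed by $P$. Thus $\eta\in\X_F(I)$, and $\eta^G\in\X_F(G)$ by the Clifford correspondence.

The same construction in $NP$ needs only $\psi$, and proves (c).
\end{proof}

\section{Simple groups in characteristic $p$}

Let $S$ be a simple group of Lie type in characteristic $\ell$. We regard the Tits group as sporadic, and $B_2(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ as $\PSL(2,9)$, $\PSU(3,3)$, $\SL(2,8)$. Write $S=[\tS,\tS]$, where $\tS=\bG^\Phi$ for a simple algebraic group $\bG$ of adjoint type. Then $\Aut(S)=\tS\rtimes D$, where $D$ is generated by field and graph automorphisms \cite[Section~2.5]{GLS}. Let $\tilde B=U\tilde T$ be the standard Borel subgroup, and put $T=\tilde T\cap S$.

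Let $G^*$ be the finite group dual to $\tS$, with centre $Z^*$. The algebraic group $\bG^*$ is simply connected. We use the following facts on semisimple characters; see \cite[Chapter~8]{Ca}, \cite[Chapters~13 and~14]{DM}, \cite[Lemma~9.1]{NT08} and \cite[Section~2]{NTT}.
\begin{itemize}
\item Each semisimple class $[s]$ of $G^*$ gives $\chi_s\in\irr(\tS)$ of degree $|G^*:\ce{G^*}s|_{\ell'}$. The map $[s]\mapsto\chi_s$ is injective and compatible with automorphisms.
\item A Galois automorphism raising roots of unity to the $k$th power sends $\chi_s$ to $\chi_{s^k}$.
\item The characters of $\tS/S$ are the $\chi_z$ with $z\in Z^*$, and $\chi_s\chi_z=\chi_{sz}$.
\item If $s$ is dual to $\lambda\in\irr(\tilde T)$, then $\chi_s$ is the only semisimple character in the character $\lambda^{\tS}$ induced from $\tilde B$, and it has multiplicity one there.
\end{itemize}

For the rest of this section $\ell=p$. After conjugating, $Q=UQ_0$ with $Q_0\le D$, and then $\no SQ=U\ce T{Q_0}$.

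Exclude the types $G_2$ and ${}^2G_2$ for the moment. For a $\Phi$-stable set $J$ of simple roots, let $\psi_J$ be the linear character of $U$ sending $\prod x_\alpha(t_\alpha)$ to $e^{2\pi i\,\mathrm{Tr}(\sum_{\alpha\in J}t_\alpha)/p}$, where $\mathrm{Tr}$ is the trace from $\mathbb F_q$ to $\mathbb F_p$. The Alvis--Curtis dual of the Gelfand--Graev character is
$$\Xi=\sum_J(-1)^{|J/\Phi|}\,{\psi_J}^{\tS},$$
and $[\Xi,\chi_s]=\pm1$ for every $s$ \cite[Sections~8.3 and~8.4]{Ca}. The idea of extending semisimple characters through Gelfand--Graev characters comes from \cite{Sp,Ru}.

\begin{lemma}\label{ss}
Let $s\notin Z^*$ be dual to a $Q_0$-invariant $\lambda\in\irr(\tilde T)$, and let $\chi_s$ have values in $F=\Q_m$ with $p\nmid m$. Assume that
\begin{equation}\tag{$*$}
\text{no image of $s$ under $D$ is conjugate to $sz$ with $1\ne z\in Z^*$.}
\end{equation}
Then $(S,Q)$ is $F$-good. Condition $(*)$ holds if the order of $s$ is prime to $|Z^*|$.
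\end{lemma}

\begin{proof}
The last assertion follows by comparing orders. By $(*)$, the restriction of $\chi_s$ to $S$ is irreducible, with inertia group $\tS E$, where $E$ is the stabilizer of $\chi_s$ in $D$. It is non-principal of $p'$-degree, and $Q_0\le E$.

For one $J$ in each $E$-orbit, extend $\psi_J$ to $U\rtimes E_J$ trivially on the stabilizer $E_J$, and induce to $\tS E$. The signed sum $\hat\Xi$ of these characters restricts to $\Xi$. For $k\in\mathbb F_p^\times$, the element of $\tilde T$ on which every simple root takes the value $k$ commutes with $D$, and conjugation by it or its inverse takes $\psi_J$ to $\psi_J^k$. Hence $\hat\Xi$ is rational. By Lemma~\ref{ext}(a), $\chi_s$ has an $F$-valued extension $\hat\chi$ to $\tS E$.

Now extend $\lambda$ to $\tilde BQ_0$ trivially on $Q$, and induce to $\tS Q_0$. The unique constituent over $\chi_s$ is a $p$-rational extension of $\chi_s$ lying over $1_Q$. By Lemma~\ref{ext}(c), it is the restriction of $\hat\chi$.
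\end{proof}

Let $\B$ be the class consisting of the simple groups of Lie type in characteristic $p$ that are untwisted or of type ${}^2D_n$ with $n\ge3$, together with $\SL(2,p-1)$ if $p\ge5$ is a Fermat prime. Recall that ${}^2D_3={}^2A_3$.

\begin{proposition}\label{def}
Let $(S,Q)$ be a pair with $S$ of Lie type in characteristic $p$, and let $r\ne p$ be an odd prime.
\begin{itemize}
\item[(a)] If $S\notin\B$ or $3\mid p-1$, then $(S,Q)$ is $\Q$-good.
\item[(b)] If $r$ divides $|\no SQ|$ or $p-1$, then $(S,Q)$ is $\Q_r$-good.
\item[(c)] If $8\mid p-1$, then $\X_\Q(SQ)\ne\emptyset$.
\item[(d)] If $|\no SQ|$ is even, then $\X_{\Q_p}(SQ)\ne\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
All four conclusions hold for a $\Q$-good pair. The groups $G_2(q)$ and ${}^2G_2(q)$ have one class of involutions. Its semisimple character has degree $q^4+q^2+1$ and $q^2-q+1$, respectively, so Lemma~\ref{odd} applies.

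In the other types, let $\alpha$ be the highest root of $\bG^*$ and put $s(\zeta)=\alpha^\vee(\zeta)$ for $\zeta\in\mathbb F_p^\times$. This element has the same order as $\zeta$, is conjugate to its inverse, and is dual to a $D$-invariant character of $\tilde T$. In particular, $\chi_{s(\zeta)}$ is rational if $\zeta$ has order $2$, $3$ or $4$.

Lemma~\ref{ss} applies to $s(-1)$ if $|Z^*|$ is odd. It also applies in types $A_{n-1}$ and ${}^2A_{n-1}$ with $n\geq5$, because the eigenvalue $1$ of $\operatorname{diag}(-1,1,\dots,1,-1)$ has larger multiplicity than $-1$. All these pairs are $\Q$-good. So we may assume that $S\in\B$ and $|Z^*|\in\{2,4\}$.

Now (a) follows by taking $\zeta$ of order $3$. For (b), take $\zeta$ of order $r$ if $r\mid p-1$. If $r$ divides $|\ce T{Q_0}|$, then by coprime action $Q_0$ fixes some $\lambda\in\irr(\tilde T)$ of order $r$, and we use the dual element.

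For (c), first let $\bG$ have rank at least $2$, and take $\zeta$ of order $4$. Since $s(-1)$ is not central, the eigenvalues of $s(\zeta)$ in any minuscule representation are exactly $1,\zeta,\zeta^{-1}$. A non-trivial $z\in Z^*$ acts in some such representation as a scalar different from $1$, and no such scalar preserves this set. So $(*)$ holds and the pair is $\Q$-good.

If $S=\PSL(2,q)$, take $\lambda\in\irr(T)$ of order $4$. It is $Q_0$-invariant, and $\lambda^S$ is rational and irreducible of degree $q+1$. Extending $\lambda$ trivially on $Q$ and inducing to $SQ$ gives a $p$-rational extension of $\lambda^S$ over $1_Q$. It is rational by Lemma~\ref{ext}(c).

For (d), take a $Q_0$-invariant $\lambda_0\in\irr(T)$ of order $2$. By coprime action it has a $Q_0$-invariant extension $\lambda$ to $\tilde T$. Let $s$ be dual to $\lambda$. The generalized character $\Xi_0=\sum_J(-1)^{|J/\Phi|}{\psi_J}^S$ is $\Q_p$-valued and induces to $\Xi$. Hence $[(\chi_s)_S,\Xi_0]=\pm1$, and $(\chi_s)_S=\phi_1+\dots+\phi_m$ is multiplicity-free, with $m\mid4$.

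A Galois automorphism $\sigma$ over $\Q_p$ fixes $\lambda_0$, so it sends $\chi_s$ to some $\chi_{sz}$ and permutes the $\phi_i$. It commutes with the transitive action of $\tS$, so its orbits have a common length. This length divides $[(\chi_s)_S,\Xi_0]$. Hence every $\phi_i$ is $\Q_p$-valued.

The group $Q$ fixes some $\phi_i$. Since ${\phi_i}^{\tS}$ is the sum of the distinct characters $\chi_{sz}$, we have $[\phi_i,{\lambda_0}^S]=[{\phi_i}^{\tS},\lambda^{\tS}]=1$. Extend $\lambda_0$ trivially on $Q$, induce to $SQ$, and apply Lemma~\ref{ext}(a).
\end{proof}

We call $G$ a \emph{$\B$-group} if all its non-abelian composition factors lie in $\B$.

\begin{lemma}\label{class}
\begin{itemize}
\item[(a)] If $G$ is a $\B$-group and $P\le H\le G$, then $H$ is a $\B$-group.
\item[(b)] Let $(S,Q)$ be a pair with $S\in\B$. If an odd prime $r\ne p$ does not divide $|\no SQ|$, then $Q$ fixes no element of order $r$ in $H^2(S,\mathbb C^\times)$.
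\item[(c)] If $S\in\B$ and $|\no SQ|$ is odd, then $S\cong\PSL(2,q)$ with $q\equiv3\pmod4$ a power of $p$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) we use induction on $|G|$. Intersecting $H$ with a composition series reduces us to the case where $G\in\B$ and $H<G$. If $G=\SL(2,p-1)$, then $H$ is cyclic or dihedral. Otherwise $H$ lies in a proper parabolic subgroup, by Tits' lemma \cite[(1.6)]{Se}. The Dynkin diagram shows that this is a $\B$-group, so induction applies.

If $S=\SL(2,p-1)$, then $Q\le S$, $|\no SQ|=2p$, and the Schur multiplier has order at most $2$. So in (b) and (c) we may assume that $S$ has characteristic $p$.

The $p'$-part of the multiplier is the centre of the simply connected group \cite[Section~6.1]{GLS}. If its order is divisible by $r$, then it is cyclic and $S$ has type $A_n$ with $n\geq2$, or $E_6$. Then $Q_0$ consists of field automorphisms, with fixed field $\mathbb F_{q_0}$, say. If $Q_0$ fixes an element of order $r$, then $r\mid q_0-1$. So $Q_0$ centralizes a non-cyclic $r$-subgroup of the split torus of the simply connected group, and $r$ divides $|\ce T{Q_0}|$. This proves (b).

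If $\bG$ has rank at least $2$ and highest root $\beta$, then $\beta^\vee(-1)$ gives an involution in $\ce T{Q_0}$. If $S=\PSL(2,q)$, then $T$ is cyclic of order $(q-1)/2$. This proves (c).
\end{proof}

\section{The remaining simple groups}

\begin{theorem}\label{other}
Let $(S,Q)$ be a pair. Suppose that $S$ is not isomorphic to a group of Lie type in characteristic $p$, nor to $\SL(2,p-1)$ with $p$ a Fermat prime. Then $(S,Q)$ is $\Q$-good.
\end{theorem}

We treat the three families separately, counting $\mathrm A_5$ and $\mathrm A_6$ as groups of Lie type.

\begin{proof}[Proof for alternating groups]
Let $S=\mathrm A_n$ with $n\ge7$, and let $Q$ have $o_1$ orbits on points and $o_2$ orbits on $2$-subsets. The rational characters of $\mathrm S_n$ labelled by $(n-1,1)$, $(n-2,2)$ and $(n-2,1^2)$ are irreducible on $S$. Their degrees are $n-1$, $n(n-3)/2$ and $(n-1)(n-2)/2$. As $|Q|$ is odd, they contain $1_Q$ with multiplicities $o_1-1$, $o_2-o_1$ and $o_2-o_1+1$.

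If $p\mid n$, take the third. If $n\not\equiv0,1\pmod p$, take the first. If $n\equiv1\pmod p$, take the second. In this last case $Q$ has exactly one fixed point, so $o_2\ge2(o_1-1)$. This exceeds $o_1$ unless $o_1=2$. If $o_1=2$, then $n-1$ is a power of $p$ but $\binom{n-1}2$ is not, so $o_2\ge3$.
\end{proof}

\begin{proof}[Proof for sporadic groups]
Here $Q\le S$. The following are odd degrees of rational irreducible characters \cite{Atlas}.
\begin{center}\small
\begin{tabular}{ll|ll}
$M_{11},M_{12}$&11, 45&$Ru$&783, 20475, 65975\\
$M_{22}$&21, 55&$O'N$&32395, 58653, 116963\\
$M_{23}$&231, 253, 1035&$Co_2,Co_3$&23, 275\\
$M_{24}$&23, 10395&$Co_1$&299, 1771\\
$J_1$&77, 133, 209&$Fi_{22}$&429, 1001\\
$J_2$&63, 175, 225&$Fi_{23}$&5083\\
$J_3$&1615&$Fi_{24}'$&8671, 57477, 35873145\\
$J_4$&889111&$HN$&16929, 653125, 2784375, 4809375\\
$HS$&77, 175, 825&$Ly$&29586865\\
$McL$&231, 5103, 9625&$Th$&4123, 30875\\
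$Suz$&143, 15795&$B$&4371, 96255, 356054375\\
$He$&1275, 17493, 20825&$M$&196883\\
${}^2F_4(2)'$&325, 351, 675&&
\end{tabular}
\end{center}
Lemma~\ref{odd} applies unless $p$ divides all the degrees listed for $S$. For $Ly$ and $p=5$, use Lemma~\ref{cong} and the rational character of degree $45694$. In every other remaining case $Q=\langle x\rangle$ has order $p$, and a rational character $\chi$ lies over $1_Q$ unless $\chi(1)=-(p-1)\chi(x)$.

The remaining cases with $\Aut(S)=S$ are $J_4$ ($p=23,29,31,43$), $Co_1$ ($23$), $Fi_{23}$ ($13,17,23$), $Ly$ ($7,11,31,37,67$), $Th$ ($19$), $B$ ($31$) and $M$ ($47,59,71$). Here $S$ has a non-principal rational irreducible character of $p'$-degree, by \cite[Theorem~C]{NT06}. It lies over $1_Q$, because every non-principal degree exceeds $(p-1)|\ce Sx|^{1/2}$.

The other cases are $J_3$ ($5,17,19$), $McL$ ($7$), $Suz$ ($13$), $He$ ($17$) and $Fi_{22}$ ($11,13$). We use the rational characters of degrees $324$, $22$, $5940$, $1920$ and, for $Fi_{22}$, $13650$ and $3080$, respectively. Each takes the value $\pm1$ at $x$. Each occurs once in a permutation character that extends to $\Aut(S)$, of degree $6156$, $275$, $22880$, $8330$ and $61776$, respectively. Lemma~\ref{ext}(a) completes the proof.
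\end{proof}

\begin{proof}[Proof for groups of Lie type]
Let $S$ be defined over $\mathbb F_q$, of characteristic $\ell\ne p$. Let $L$ be the lattice of integer-valued functions on the chambers of the building of $S$ whose sum over each panel is zero. By the Solomon--Tits theorem, $L$ affords a rational extension $\St$ of the Steinberg character to $\Aut(S)$. Moreover, for each prime $t$, $L/tL$ is the space of $\mathbb F_t$-valued functions satisfying the same condition.

The pair is $\Q$-good if $\St$ lies over $1_Q$. By Lemma~\ref{cong}, we may therefore assume that $\ell=2$ and that $p$ is a Fermat prime. Write $q=2^f$. We recall that $2^j+1$ is a prime power only if it is a prime or $9$.

\medskip\noindent\emph{Step 1: a modular fixed vector.}
Suppose that a prime $t\ne p$ divides the size of every panel. Then the constant functions lie in $L/tL$. As $t\nmid|Q|$, it follows that $\St$ lies over $1_Q$. (See \cite{Ge} for this submodule, and \cite[Lemma~2.4]{DTZ} for the use of trivial modular constituents.)

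This settles the Suzuki groups and $\PSU(3,q)$, since $q^2+1$ and $q^3+1$, respectively, are not prime powers for them. It also settles the untwisted groups and ${}^3D_4(q)$, unless $q+1$ is a power of $p$.

\medskip\noindent\emph{Step 2: $S$ is untwisted or ${}^3D_4(q)$, and $p=3$ divides $q+1$.}
Here $3\nmid|Z^*|$, so we may assume that $Q\le SD_3$ for a Sylow $3$-subgroup $D_3$ of $D$. Choose $s\in G^*$ of order $3$ in the centre of a Sylow $3$-subgroup of $G^*\rtimes D_3$. Then $\chi_s$ is $Q$-invariant, has degree prime to $6$, and restricts to a non-principal irreducible character of $S$.

In the untwisted case $s$ is conjugate to $s^q=s^{-1}$. In type $D_4$ it is conjugate to $s^{-1}$ because the Weyl group contains $-1$. So $\chi_s$ is rational, and Lemma~\ref{odd} applies.

\medskip\noindent\emph{Step 3: an estimate.}
As in \cite[Proposition~6.1]{MR}, $\St$ lies over $1_Q$ whenever $|Q|\,|\St(x)|\le\St(1)$ for all $1\ne x\in Q$. For such an $x$ in $\tS$ we have $|\St(x)|=|\ce{\tS}x|_2$.

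Let $S$ be untwisted or ${}^3D_4(q)$, with $p=q+1\ge5$. Then $Q\le S$, and type $A_1$ is excluded by hypothesis. The order formulas give $|Q|\le p^b$. Counting the positive roots outside the centralizer of an element of odd order gives $|\St(x)|\le q^{-c}\St(1)$. Here $b$ and $c$ are as follows, with $k=\lceil n/2\rceil$.
$$\begin{array}{c|ccccccccc}
&A_n\ (n\geq2)&C_n\ (n\geq2)&D_n\ (n\geq4)&G_2&{}^3D_4&F_4&E_6&E_7&E_8\\\hline
b&\frac{5k-1}4&\frac{5n-1}4&\frac{5n-1}4&2&2&4&4&8&10\\
c&n&2n-1&2n-2&3&6&15&16&27&56
\end{array}$$
Since $p\le q^{7/6}$ and $7b/6\le c$, the estimate holds.

Next let $S={}^2E_6(q)$ or ${}^2F_4(q)$, so that $\St(1)=q^{36}$ or $q^{12}$. A Sylow $p$-subgroup of $\tS$ normalizes a $\Phi$-stable maximal torus \cite[II.5.19]{SS}. Hence, respectively,
$$|Q|\le81f(q+1)^6\le q^{16}\qquad\text{and}\qquad|Q|\le9f(\sqrt q+1)^4\le q^{15/2}.$$
If $1\neq x\in Q\cap\tS$, the root count gives $|\St(x)|\le q^{20}$ and $q^{9/2}$, respectively.

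Suppose that $x\in Q$ has order $e\ge3$ modulo $\tS$. Replacing $x$ by another generator of $\langle x\rangle$, we may assume that it is induced by an inner twist of the standard Steinberg endomorphism whose $e$th power is $\Phi$. By Lang's theorem, $\ce Sx$ embeds in the adjoint group of the same type over $\mathbb F_{q^{1/e}}$. Column orthogonality gives $|\St(x)|^2\le|\ce Sx|$, so $|\St(x)|\le q^{13}$ and $q^{13/3}$, respectively. Thus the estimate holds again.

\medskip\noindent\emph{Step 4: polar spaces.}
We are left with $\PSU(2m,q)$ and $\PSU(2m+1,q)$ for $m\ge2$, and $\Omega^-(2m+2,q)$ for $m\ge3$. Put $(u,w)=(q^2,q)$, $(q^2,q^3)$ and $(q,q^2)$, respectively, and
$$a=\frac{u^m-1}{u-1},\qquad a'=\frac{u^{m-1}-1}{u-1},\qquad b=wu^{m-1}+1.$$
The group $\Aut(S)$ acts on the $v=ab$ singular points, and $S$ has rank $3$ on them. The collinearity graph has valency $k=v-1-wu^{2m-2}$. The other eigenvalues of its adjacency matrix $A$ are $\theta_1=u^{m-1}-1$ and $\theta_2=-wu^{m-2}-1$ \cite[Section~2.2]{BVM}. The eigenspaces $E_1$ and $E_2$ afford rational characters of $\Aut(S)$ that are irreducible on $S$.

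If $p$ divided both dimensions, it would divide $v-1$ and, since $A$ has trace zero, also $k$. But $v-1-k$ is a power of $2$. So it suffices to show that $Q$ has non-zero fixed vectors on both $E_1$ and $E_2$. We use the standard divisibility arguments for tight sets and $m$-ovoids \cite{BKLP}. Let $Y$ be a $Q$-orbit, with characteristic vector $y$.

If $E_2^Q=0$, then $y\in\langle\mathbf1\rangle+E_1$. As $k-\theta_1=a'b$, the integer vector $(A-\theta_1)y$ equals $(a'|Y|/a)\mathbf1$. Since $(a,a')=1$, we get $a\mid|Y|$.

If $E_1^Q=0$, then $y\in\langle\mathbf1\rangle+E_2$. Let $Z$ be the set of $a$ points of a maximal singular subspace. Its characteristic vector $z$ satisfies $(A-\theta_1)z=a'\mathbf1$, so $z\in\langle\mathbf1\rangle+E_1$. By orthogonality, $|Y\cap Z|=|Y|a/v$, and we get $b\mid|Y|$.

So we are done unless $a$ or $b$ is a power of $p$. Suppose that $a$ is, and that $m\geq3$. Zsigmondy's theorem gives $m\mid p-1$, so $4\mid m$. Then $a$ has the coprime divisors $u+1$ and $u^2+1$, a contradiction. Hence $m=2$, $S$ is unitary and $p=q^2+1$. If $b=9$ and $p=3$, then $S=\PSU(4,2)\cong\mathrm{PSp}(4,3)$, which is excluded. If $b=p$, then $b-1=2^j$ with $j$ a power of $2$, so $S$ is orthogonal and $p=q^{m+1}+1$.

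In the two surviving cases $|Q|=p$, and the non-trivial elements of $Q$ have distinct eigenvalues on the natural module. So $\St$ takes the values $\pm1$ on them, and the estimate of Step~3 holds.
\end{proof}

\section{Proof of the main theorems}

We first need two results that carry a character up a chief series. They follow the strategy of \cite[Theorem~6.2]{GP}.

\begin{proposition}\label{upodd}
Let $r\ne p$ be an odd prime, and let $K\lhd G$ be such that $G/K$ is a $\B$-group and $r\nmid\nu(G/K)$. Let $\theta\in\irr(K)$ be $P$-invariant and $\Q_r$-valued, with $\theta(1)o(\theta)$ a power of $r$. Then some $\Q_r$-valued $\chi\in\irr_{p'}(G\mid\theta)$ lies over $1_P$.
\end{proposition}

\begin{proof}
We use induction on $|G:K|$. If $K=G$, then $\theta$ has odd degree and Lemma~\ref{cong} applies. By Lemma~\ref{class}(a), the hypotheses pass to the inertia group of $\theta$. So, by the Clifford correspondence, we may assume that $\theta$ is $G$-invariant.

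Let $M/K$ be a chief factor of $G$. It suffices to find a $P$-invariant $\Q_r$-valued $\phi\in\irr(M\mid\theta)$ with $\phi(1)o(\phi)$ a power of $r$.

If $M/K$ is an abelian $r'$-group, take the unique extension with $o(\phi)=o(\theta)$ \cite[Corollary~6.28]{Is}. If $M/K$ is an $r$-group, then $\ce{M/K}P=1$, and we take $\phi$ from Lemma~\ref{fpf}.

Let $M/K=S_1\times\dots\times S_k$ be non-abelian. The obstruction to extending $\theta$ is a $P$-invariant class in $H^2(M/K,\mathbb C^\times)=\prod H^2(S_i,\mathbb C^\times)$. By \cite[Corollary~6.28]{Is} it restricts trivially to the Sylow $t$-subgroups for all $t\ne r$, so its order is a power of $r$. By Lemmas~\ref{tensor}(a) and \ref{class}(b), it is trivial. As $M/K$ is perfect, $\theta$ has a unique extension $\phi$, and $o(\phi)=o(\theta)$. By uniqueness, $\phi$ is $P$-invariant and $\Q_r$-valued.
\end{proof}

\begin{proposition}\label{upeven}
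Let $K\lhd G$ with $\nu(G/K)$ odd. Assume one of the following:
\begin{itemize}
\item[(i)] $F=\Q_p$ and $G/K$ is a $\B$-group;
\item[(ii)] $F=\Q$, $G/K$ is solvable, and $p$ is not a Fermat prime.
\end{itemize}
Then every $F$-valued $\eta\in\irr_{p'}(KP)$ lies under an $F$-valued character in $\irr_{p'}(G)$. In particular, if $\X_F(KP)\ne\emptyset$, then $\X_F(G)\ne\emptyset$.
\end{proposition}

\begin{proof}
The character $\theta=\eta_K$ is irreducible. Arguing by induction as before, we may assume that $K<G$ and that $\theta$ is $G$-invariant. Let $M/K$ be a chief factor. It suffices to find an $F$-valued character in $\irr_{p'}(MP)$ over $\eta$. If $M/K$ is a $p$-group, take $\eta$.

Let $M/K$ be a $t$-group for an odd prime $t\ne p$. The $t$-rational extension $\phi$ of $\theta$ to $M$ is $P$-invariant and $F$-valued. It occurs once in $(\eta^{MP})_M=\theta^M$, so Lemma~\ref{ext}(a) applies.

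Let $M/K$ be a $2$-group, and take $\phi$ from Lemma~\ref{fpf}. The character $\eta^{MP}$ has a constituent $\hat\phi$ of $p'$-degree. Its restriction to $M$ is irreducible and $P$-invariant, hence equal to $\phi$. By Gallagher's theorem, $\hat\phi_{KP}=\eta\beta$ for a unique character $\beta$ of $KP/K\cong MP/M$, and $\beta(1)$ is a power of $2$. Exactly one extension $\hat\phi$ of $\phi$ has $\det\beta=1$. For this choice, $\hat\phi$ and $\beta$ are $F$-valued.

Now $\beta$ has an $F$-valued linear constituent $\mu$. In case (ii) this follows from Lemma~\ref{cong}. In case (i) it holds because the Galois group over $\Q_p$ acts on $\irr(KP/K)$ as a $p$-group and $p\nmid\beta(1)$. Then $\hat\phi\mu^{-1}$ is the required character.

Finally, let $M/K$ be non-abelian, so that we are in case (i). By Lemmas~\ref{tensor}(a) and \ref{class}(c), $M/K\cong\PSL(2,q)^k$ with $q\equiv3\pmod4$ a power of $p$. Put $V=M\cap KP$, and let $\mathcal Y$ be the set of characters of least degree in $\irr(M\mid\eta_V)$. We claim that $|\mathcal Y|$ is a power of $2$, and that its members have $p'$-degree, contain $\eta_V$ once, and have distinct restrictions to $V$.

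By an isomorphism of character triples \cite[Theorem~11.28]{Is}, we may check this in $\SL(2,q)^k$, one factor at a time. There $\eta_V$ becomes a linear character $\lambda\times\delta$ of the product of the centre and a Sylow $p$-subgroup $U$. Let $\Delta_1,\Delta_2$ be the sums of the two Borel orbits of non-principal characters of $U$. The two characters of degree $(q-1)/2$ are trivial on the centre and restrict to $\Delta_1$ and $\Delta_2$. The two of degree $(q+1)/2$ are faithful and restrict to $1_U+\Delta_1$ and $1_U+\Delta_2$. All other non-principal characters have degree at least $q-1$.

So the characters of least degree over $\lambda\times\delta$ are: the principal character if $\lambda=1$ and $\delta=1$; one of the four above if $\delta\ne1$; and both characters of degree $(q+1)/2$ if $\lambda\ne1$ and $\delta=1$. The claim follows.

Thus $P$ fixes some $\phi\in\mathcal Y$. We have $\phi_V=\eta_V\beta$ for a character $\beta$ of the elementary abelian $p$-group $V/K$, so $\phi_V$ is $\Q_p$-valued. Galois automorphisms over $\Q_p$ permute $\mathcal Y$, and therefore fix $\phi$. Since $\phi$ occurs once in $(\eta^{MP})_M=(\eta_V)^M$, Lemma~\ref{ext}(a) finishes the proof.
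\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By Theorem~\ref{other}, some pair of $G$ is $\Q$-good. Apply Lemma~\ref{tensor}(b) to the appropriate quotient of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{tensor}(b), we may assume that no pair of $G$ is $\Q_r$-good. By Theorem~\ref{other} and Proposition~\ref{def}, $G$ is then a $\B$-group, and $r\nmid|\no SQ|$ for each of its pairs. (For $S=\SL(2,p-1)$ this order is $2p$.)

Let $N$ be a minimal normal subgroup. By induction on $|G|$, we may assume that $r\nmid\nu(G/N)$, so that $r$ divides $|\no NP|$. By Lemma~\ref{tensor}(a), $N$ is abelian. It is thus an elementary abelian $r$-group with $\ce NP>1$, and it has a $P$-invariant character of order $r$. Apply Proposition~\ref{upodd} to this character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
As above, we may assume that $G$ is a $\B$-group with a minimal normal subgroup $N$ such that $\nu(G/N)$ is odd and $|\no NP|$ is even. By Proposition~\ref{upeven}(i), it suffices to show that $\X_{\Q_p}(NP)\ne\emptyset$.

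If $N$ is abelian, it is a $2$-group with $\ce NP>1$. Then $NP$ has a linear character of order $2$, and this is trivial on $P$. Otherwise $N$ has a pair with $|\no SQ|$ even, and by Lemma~\ref{tensor}(c) we need only $\X_{\Q_p}(SQ)\ne\emptyset$. This is Proposition~\ref{def}(d), unless $S=\SL(2,p-1)$. In that case the characters of degree $p-2$ are $\Q_p$-valued and lie over $1_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Assume (b), and suppose that $G$ is non-solvable or that $\nu(G)$ is even. We show that $\X_{\Q_r}(G)\ne\emptyset$.

If $3\mid p-1$, or if $r$ is odd and divides $p-1$, every pair is $\Q_r$-good by Proposition~\ref{def} and Theorem~\ref{other}. Lemma~\ref{tensor}(b) then deals with non-solvable $G$. So we may assume that $G$ is solvable or $8\mid p-1$. In this situation we prove by induction that $\X_\Q(G)\ne\emptyset$.

Let $N$ be minimal normal in $G$. We may assume that $G/N$ is solvable and $\nu(G/N)$ is odd. If $N$ is abelian, then $G$ is solvable and $N$ is a $2$-group with $\ce NP>1$, so $\X_\Q(NP)\ne\emptyset$. If $N$ is non-abelian, the same holds by Proposition~\ref{def}(c), Theorem~\ref{other} and Lemma~\ref{tensor}(c). Now apply Proposition~\ref{upeven}(ii).

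This proves (a). Together with Theorem~\ref{A}, it also proves one direction of the final assertion. For the other, a solvable group with $(\nu(G),2r)=1$ has no non-principal $\Q_r$-valued irreducible character of $p'$-degree, by \cite[Corollary~4]{GP}.

Finally, suppose that (b) fails. If $p$ is a Fermat prime, take $G=\SL(2,3)$ for $p=3$, and $G=\SL(2,p-1)$ for $p\ge5$. Then $\nu(G)=2p$. Every non-principal constituent of ${1_P}^G$ of $p'$-degree is irrational with values in $\Q_p$, so $\X_{\Q_r}(G)=\emptyset$.

Otherwise, take $G=\SL(2,p)$ if $p\equiv3\pmod4$, and $G=\PSL(2,p)$ if $p\equiv5\pmod8$. Then $\no GP/P$ is cyclic of order $2m$, with $(m,6r)=1$, and ${1_P}^G$ is the sum of the characters $\lambda^G$ for $\lambda\in\irr(\no GP/P)$.

If $\lambda=1$, the constituents of $\lambda^G$ have degrees $1$ and $p$. If $\lambda$ has order $2$, they have field of values $\Q(\sqrt{\pm p})$. If $\lambda$ has order $d>2$, then $\lambda^G$ is irreducible and its field is the real subfield of $\Q_d$. This contains the real subfield of $\Q_t$ for some prime $t\ge5$ different from $r$. Hence $\X_{\Q_r}(G)=\emptyset$, and (a) fails.
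\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BKLP} J. Bamberg, S. Kelly, M. Law and T. Penttila. ``Tight sets and $m$-ovoids of finite polar spaces''. \emph{J. Combin. Theory Ser. A} 114 (2007), 1293--1314.

\bibitem{BVM} A.E. Brouwer and H. Van Maldeghem. \emph{Strongly regular graphs}. Cambridge University Press, 2022.

\bibitem{Ca} R.W. Carter. \emph{Finite groups of Lie type}. Wiley, 1985.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson. \emph{Atlas of finite groups}. Oxford University Press, 1985.

\bibitem{DM} F. Digne and J. Michel. \emph{Representations of finite groups of Lie type}. Cambridge University Press, 1991.

\bibitem{DTZ} S. Dolfi, P.H. Tiep and Y. Zeng. ``Degrees of $p$-rational characters and normality of Sylow $p$-subgroups''. arXiv:2607.01706.

\bibitem{Ge} M. Geck. ``On the $\ell$-modular composition factors of the Steinberg representation''. arXiv:1504.04157.

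\bibitem{GMV} E. Giannelli, J.M. Mart\'inez and C. Vallejo. ``Cyclotomic character fields and sets of primes''. arXiv:2607.16732.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon. \emph{The classification of the finite simple groups, Number 3}. Amer. Math. Soc., 1998.

\bibitem{GP} N. Grittini and M.A. Pellegrini. ``Sylow normalizers and irreducible characters with small cyclotomic field of values''. arXiv:2202.13825.

\bibitem{Is} I.M. Isaacs. \emph{Character theory of finite groups}. Dover, 1994.

\bibitem{MR} G. Malle and G.R. Robinson. ``Projective indecomposable permutation modules''. arXiv:2205.12553.

\bibitem{NT06} G. Navarro and P.H. Tiep. ``Characters of $p'$-degree with cyclotomic field of values''. \emph{Proc. Amer. Math. Soc.} 134 (2006), 2833--2837.

\bibitem{NT08} G. Navarro and P.H. Tiep. ``Rational irreducible characters and rational conjugacy classes in finite groups''. \emph{Trans. Amer. Math. Soc.} 360 (2008), 2443--2465.

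\bibitem{NTT} G. Navarro, P.H. Tiep and A. Turull. ``Brauer characters with cyclotomic field of values''. \emph{J. Pure Appl. Algebra} 212 (2008), 628--635.

\bibitem{NTV} G. Navarro, P.H. Tiep and C. Vallejo. ``McKay natural correspondences on characters''. \emph{Algebra Number Theory} 8 (2014), 1839--1856.

\bibitem{Ru} L. Ruhstorfer. ``The Navarro refinement of the McKay conjecture for finite groups of Lie type in defining characteristic''. \emph{J. Algebra} 582 (2021), 177--205.

\bibitem{Se} G.M. Seitz. ``Flag-transitive subgroups of Chevalley groups''. \emph{Ann. of Math.} 97 (1973), 27--56.

\bibitem{Sp} B. Sp\"ath. ``Inductive McKay condition in defining characteristic''. \emph{Bull. Lond. Math. Soc.} 44 (2012), 426--438.

\bibitem{SS} T.A. Springer and R. Steinberg. ``Conjugacy classes''. In \emph{Seminar on algebraic groups and related finite groups}, Lecture Notes in Math. 131. Springer, 1970.

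\end{thebibliography}
\end{document}
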